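# Beating the Square-Root Law in Quantum Fingerprinting over Lossy AWGN Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Testing two $n$-bit strings for equality with coherent light over additive white Gaussian noise (AWGN) channels is known to take $O(\sqrt n)$ photons at a fixed noise level, which is the classical scaling. We show that nonclassical light lowers the exponent. For transmissivity $\eta$ and $\nu$ noise photons per mode, $O(n^\gamma\log n)$ photons with $\gamma<1/2$ suffice whenever $\nu(1+\nu)<\eta^2$. For weak noise $\gamma\approx\log(1/\eta)/\log(1/\nu)$, and nearly the same exponent is reached with one beam splitter and two photon counters. This holds even when the channel has zero quantum capacity. We also prove two converses valid for every receiver. Mixtures of coherent states always need $\Omega(\sqrt n)$ photons, and we determine their cost up to an absolute constant. Arbitrary states need $\Omega(\sqrt n)$ photons when $\nu(1+2\nu-\eta)\ge\eta^2$. The noise threshold for a scaling advantage is therefore $\eta^2[1+O(\eta)]$.

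## I. Introduction

The equality problem is the standard example of a task for which quantum signals save communication. In the simultaneous message passing model [1], Alice holds $x\in\{0,1\}^n$, Bob holds $y\in\{0,1\}^n$, and each sends one message to a referee, who must decide whether $x=y$. Without shared randomness, classical messages must have $\Theta(\sqrt n)$ bits [2]–[4], whereas $O(\log n)$ qubits are enough [5]. Arrazola and Lütkenhaus [6] gave an optical protocol that spreads a constant number of photons over $\Theta(n)$ coherent pulses. It has been demonstrated in the laboratory [7], [8].

Each of these pulses collects background noise. Lipka, Jarzyna and Banaszek [9] optimized the coherent protocol for channels that add $\nu\ll1$ photons per mode. For long inputs and error probability $\varepsilon$, they found that the referee must receive
$$N_Q\approx6.51\sqrt{n\nu\log[1/(2\varepsilon)]}\tag{1}$$
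signal photons from each sender. The classical scaling thus returns, and the quantum advantage shrinks to a constant factor. Kam [10] recently obtained a growing advantage by raising the carrier frequency with $n$, so that $\nu$ falls as $1/n$. With a fixed noise floor, that advantage is again a constant factor. Related lower bounds concern noiseless optical messages [11] or restricted measurements [12], and the distinguishability of random qubit fingerprints under noise is studied in [13]. These works leave open whether a fixed noise level forces the $\sqrt n$ law on a lossy optical link.

This paper shows that the answer depends on how $\nu$ compares with the square of the transmissivity $\eta$. Let $\nu_-$ and $\nu_+$ be the positive solutions of
$$\nu_-(1+\nu_-)=\eta^2,\qquad \nu_+(1+2\nu_+-\eta)=\eta^2 .\tag{2}$$
For $\nu<\nu_-$ we give a protocol that uses $O(n^\gamma\log n)$ photons, where $\gamma<1/2$ and $\gamma\to0$ as $\nu\to0$. For $\nu\ge\nu_+$ we prove that no transmitter and no receiver can beat $\sqrt n$. We also prove that mixtures of coherent states cannot improve on (1) by more than a constant factor. The better exponent therefore requires nonclassical light.

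The protocol replaces each weak pulse with a superposition of the vacuum and $k$ photons occupying $k$ slots. Rejecting background light by coincidence detection is an old idea [14]. Two-photon interference between the two senders has been used in fingerprinting for a different purpose, namely to dispense with a phase reference [15]. The converses rest on replacing each observable by an unbiased classical estimator of no larger variance. Variance comparisons of this kind were used to study channel capacities by Zhu and Wang [16] and by Hirche [17]. The comparison for bosonic channels proved here is, to our knowledge, new.

Sec. II describes the signals and receivers, Sec. III the equality test, and Sec. IV the choice of parameters. Sec. V reduces an arbitrary receiver to a classical one, and Sec. VI derives the lower bounds. Sec. VII compares the results with earlier protocols, and Sec. VIII concludes.

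## II. Optical layer

Every mode passes independently through a channel $\Phi$. The channel attenuates the mode with transmissivity $0<\eta\le1$ and then displaces it by a circular complex Gaussian variable of variance $\nu>0$. A coherent state $|\alpha\rangle$ thus arrives as a thermal state with $\nu$ photons displaced by $\sqrt\eta\,\alpha$, as in [9]. In the Heisenberg picture,
$$a\mapsto\sqrt\eta\,a,\qquad a^2\mapsto\eta a^2,\qquad a^\dagger a\mapsto\eta a^\dagger a+\nu .\tag{3}$$

In a general protocol, each sender prepares an input-dependent state of finitely many modes, with mean photon number at most $N$ for every input. The states may be mixed, which accounts for private randomness. The parties share a phase reference, but no randomness or entanglement. The referee may apply any joint measurement and must err with probability at most $\varepsilon$ on every pair $(x,y)$. We call the light *classical* if all transmitted states are mixtures of coherent states.

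Logarithms are natural unless marked otherwise, and
$$\ell=\log(1/\varepsilon).$$
The received signal photon number is $N_Q=\eta N$. With received power $S$ and unrestricted bandwidth, the transmission lasts $N_Q/S$. Minimizing $N$ is therefore the same as minimizing the signal duration.

Our senders transmit $L$ blocks of $k$ slots each. Block $l$ is prepared in the state
$$\sqrt{1-p}\,|0\rangle^{\otimes k}+\sqrt p\,e^{i\theta_l}|1\rangle^{\otimes k},\tag{4}$$
where the phase $\theta_l$ depends on the sender's input. Every slot carries $p$ photons on average, so the power is constant and
$$N=kpL .$$

Let $a_j$ and $b_j$, $j=1,\dots,k$, be the modes of one block received from Alice and Bob. We consider two receivers.

The *counting receiver* interferes $a_j$ with $b_j$ on a balanced beam splitter and records the photocount difference $J_j=a_j^\dagger b_j+a_jb_j^\dagger$ in each slot. For each block it outputs
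$$Y=J_1J_2\cdots J_k .$$
This is the receiver of [9] with time-resolved detectors.

The *collective receiver* measures
$$Y=W+W^\dagger,\qquad W=\prod_{j=1}^ka_j^\dagger b_j .$$
This operator conserves the total photon number, so it is a direct sum of finite Hermitian matrices.

Appendix A shows that, for either receiver, the outcome $Y_l$ of block $l$ satisfies
$$\mathbb EY_l=m\cos(\theta_l^x-\theta_l^y),\qquad m=2\eta^kp(1-p),\tag{5}$$
$$\mathbb EY_l^2\le2\eta^{2k}\kappa^k\left[1+p(u/\kappa)^k\right]^2 .\tag{6}$$
The constants are
$$\text{collective:}\qquad\kappa=\frac{\nu(1+\nu)}{\eta^2},\qquad u=\frac{(1+\nu)(\eta+\nu)}{\eta^2},\tag{7}$$
$$\text{counting:}\qquad\kappa=\frac{2\nu(1+\nu)}{\eta^2},\qquad u=\kappa+\frac{1+2\nu}{\eta}.\tag{8}$$
In both cases $u>\max\{1,\kappa\}$.

Equations (5) and (6) show the mechanism. For small $p$, the ratio of the noise to the squared signal is proportional to $\kappa^k$. When $\kappa<1$, longer blocks suppress the background faster than loss suppresses the signal.

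## III. Hypothesis testing

The phases are chosen as in [9], [18]. Fix $0<\delta<1/2$ and put $r(\delta)=1-H_2(\delta)$, where $H_2$ is the binary entropy in bits. By the Gilbert–Varshamov bound, if $2Lr(\delta)\ge n$, there is a binary code of length $2L$ with $2^n$ codewords and minimum distance at least $2\delta L$.

Consecutive pairs of codeword bits $00,01,11,10$ are mapped to the phases $0,\pi/2,\pi,3\pi/2$. Then $1-\cos(\theta^x_l-\theta^y_l)$ equals the number of differing bits in pair $l$. Consequently,
$$\sum_l\mathbb EY_l=Lm\quad\text{if }x=y,\qquad\sum_l\mathbb EY_l\le Lm(1-2\delta)\quad\text{if }x\ne y .\tag{9}$$

The outcomes $Y_l$ are independent. Suppose that $\mathbb EY_l^2\le v$ for all $l$. To get an exponential error bound from second moments alone, we use Catoni's influence function [19],
$$\psi(s)=\operatorname{sgn}(s)\log(1+|s|+s^2/2).$$
Since $(1+s+s^2/2)(1-s+s^2/2)\ge1$, it satisfies $e^{\pm\psi(s)}\le1\pm s+s^2/2$ for all real $s$. Hence, for $\lambda>0$,
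$$\mathbb E\,e^{\pm\psi(\lambda Y_l)}\le\exp\left(\pm\lambda\,\mathbb EY_l+\lambda^2v/2\right).$$

The referee answers "equal" when
$$\sum_l\psi(\lambda Y_l)>\lambda Lm(1-\delta).$$
By (9) and Markov's inequality, the error probability under either hypothesis is at most $\exp(-\lambda Lm\delta+L\lambda^2v/2)$. Taking $\lambda=m\delta/v$ gives
$$P_{\rm err}\le\exp\left(-\frac{Lm^2\delta^2}{2v}\right).\tag{10}$$

## IV. Optimization

First fix $k$ and let $n\to\infty$, with $L=\lceil n/[2r(\delta)]\rceil$. Then $p$ can tend to zero, and for the collective receiver the exponent in (10) is at least $[1-o(1)]L\delta^2p^2/\kappa^k$. Setting this equal to $\ell$ gives
$$N=[1+o(1)]\,k\sqrt{\frac{n\ell\kappa^k}{2\delta^2r(\delta)}}\approx6.51\,k\sqrt{n\ell\kappa^k},\tag{11}$$
where we used the value $\delta\approx0.244$ found in [9]. For $k=1$ and $\nu\ll1$ this is the law (1). If $\kappa<1$, the coefficient of $\sqrt n$ can be made arbitrarily small by increasing $k$. To exploit this we let $k$ grow with $n$, which requires a bound that is uniform in $k$.

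Take $\delta=1/4$, for which any $L\ge3n$ is admissible, and set
$$L=\max\left\{3n,\ \left\lceil576\,\ell\,u^{2k}/\kappa^k\right\rceil\right\},\qquad p=8\sqrt{\ell\kappa^k/L}.$$
Then $p\le p(u/\kappa)^k\le1/3$. By (5) and (6), the exponent in (10) is at least
$$\frac{Lp^2(1-p)^2}{16\kappa^k[1+p(u/\kappa)^k]^2}\ge\frac{Lp^2}{64\kappa^k}=\ell ,$$
so the error is at most $\varepsilon$. Since $L\le4n+576\,\ell u^{2k}/\kappa^k$, the photon number obeys
$$N=8k\sqrt{\ell\kappa^kL}\le16k\sqrt{n\ell\kappa^k}+192\,k\,\ell\,u^k .\tag{12}$$
The first term is the cost of overcoming the background. The second is, for weak noise, the cost of getting all $k$ photons of a block through the loss.

For $n>\ell$ we balance the two terms by choosing
$$k=\left\lceil\frac{\log(n/\ell)}{\log(u^2/\kappa)}\right\rceil,\qquad\text{and we define}\qquad\gamma=\frac{\log u}{\log(u^2/\kappa)} .\tag{13}$$
Then $(u^2/\kappa)^k\ge n/\ell$, which gives $\sqrt{n\ell\kappa^k}\le\ell u^k$. Also $u^k\le u\,(n/\ell)^\gamma$. Inserting these in (12) proves our main result.

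**Theorem 1.** *Let $0<\eta\le1$, $\nu>0$ and $n>\ell>0$. Let $\kappa,u$ be given by (7) or (8), and let $k,\gamma$ be given by (13). With the corresponding receiver, equality can be decided with error at most $\varepsilon$ using*
$$N\le208\,k\,u\,\ell\,(n/\ell)^\gamma\tag{14}$$
*photons per sender. For fixed $\eta,\nu,\varepsilon$ this is $O(n^\gamma\log n)$, and $\gamma<1/2$ exactly when $\kappa<1$.*

The collective receiver thus beats $\sqrt n$ for $\nu<\nu_-$, and the counting receiver does so for $2\nu(1+\nu)<\eta^2$. For fixed $\eta<1$ and $\nu\to0$, both have
$$\gamma=[1+o(1)]\,\frac{\log(1/\eta)}{\log(1/\nu)} .\tag{15}$$
For a fixed channel and error probability, each sender uses $kL=O(n\log n)$ slots.

## V. Simulation of the receiver

We now consider general protocols. The aim of this section is to replace an arbitrary measurement on the channel outputs by a decision based on classical data.

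Let $\rho$ be the joint input state of all $M$ modes. For $\xi\in\mathbb C^M$, write $G(\xi)=e^{\xi\cdot a^\dagger}e^{-\bar\xi\cdot a}$, where the dot product is bilinear. This bounded operator equals $e^{|\xi|^2/2}$ times a displacement operator. Put $\chi(\xi)=\operatorname{Tr}[\rho\,G(\sqrt\eta\,\xi)]$. We use the standard identities
$$G(\xi)^\dagger=G(-\xi),\qquad G(\xi)^\dagger G(\xi')=e^{\bar\xi\cdot\xi'}G(\xi'-\xi),\tag{16}$$
$$\operatorname{Tr}[\Phi(\rho)G(\xi)]=e^{-\nu|\xi|^2}\chi(\xi).\tag{17}$$

Two cases are treated together by means of a parameter $h$.

- **Case A:** the light is classical, and $h=0$.
- **Case B:** the light is arbitrary, $\nu\ge\nu_+$, and $h=\eta$.

Define
$$d=1+2\nu-h,\qquad c=\frac{h\nu}{d},\qquad R=\sqrt{(\nu-c)(1+\nu-c)},\qquad t=c+R .$$
In Case A we have $c=0$ and $t=\sqrt{\nu(1+\nu)}$.

In Case B we have $d\ge2\nu$ and $\eta^2\le\nu d\le d^2/2$. Hence $h<d$ and $c\le\nu/\sqrt2$. Direct expansion gives
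$$R^2-(\eta-c)^2=\frac{(1+\nu-\eta)(\nu d-\eta^2)}{d}\ge0 ,$$
so $t\ge\eta$. Moreover, $R\ge\nu-c$ implies
$$t^2\ge c^2+2c(\nu-c)+R^2=\nu^2+(\nu-c)\ge\tfrac14\nu(1+\nu).\tag{18}$$

We attach to $\rho$ a random vector $Z\in\mathbb C^M$. In Case A, draw a coherent amplitude $\alpha$ from the mixture that defines $\rho$, and let $Z$ be $\sqrt\eta\,\alpha$ plus Gaussian noise of variance $t$ per mode. In Case B, let $\alpha$ be the outcome of heterodyne detection of $\rho$, and let $Z$ be $\sqrt\eta\,\alpha$ plus Gaussian noise of variance $t-\eta$ per mode. In both cases
$$\mathbb E\,e^{\xi\cdot\bar Z-\bar\xi\cdot Z}=e^{-t|\xi|^2}\chi(\xi).\tag{19}$$
The referee has no access to $Z$. It serves only in the proof.

**Lemma 1.** *Let $H$ be a Hermitian finite linear combination of displacement operators. In each of the two cases there is a real function $f$ on $\mathbb C^M$, independent of $\rho$, such that*
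$$\mathbb Ef(Z)=\operatorname{Tr}[\Phi(\rho)H],\qquad\mathbb Ef(Z)^2\le\operatorname{Tr}[\Phi(\rho)H^2].$$

*Proof.* Write $H=\sum_i\beta_ie^{\nu|\xi_i|^2}G(\xi_i)$. As $H$ is Hermitian, we may assume that the list of pairs $(\xi_i,\beta_i)$ is invariant under $(\xi,\beta)\mapsto(-\xi,\bar\beta)$. The function
$$f(\zeta)=\sum_i\beta_ie^{t|\xi_i|^2}e^{\xi_i\cdot\bar\zeta-\bar\xi_i\cdot\zeta}$$
is then real. By (17) and (19), both means equal $\sum_i\beta_i\chi(\xi_i)$.

*Step 1: the second moments.* Introduce the entire function
$$F(z,w)=\sum_{i,j}\bar\beta_i\beta_j\exp\left(z\,\xi_i\cdot\bar\xi_j+w\,\bar\xi_i\cdot\xi_j\right)\chi(\xi_j-\xi_i).$$
Expanding $H^\dagger H$ and $|f|^2$ with (16), (17) and (19) gives
$$\operatorname{Tr}[\Phi(\rho)H^2]=F(\nu,1+\nu),\qquad\mathbb Ef(Z)^2=F(t,t).$$
We must show that $F(t,t)\le F(\nu,1+\nu)$.

*Step 2: symmetry and positivity.* Replacing $(\xi_i,\xi_j)$ by $(-\xi_j,-\xi_i)$ in the sum shows that
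$$F(z,w)=F(w,z).\tag{20}$$

The matrix $K_{ij}=e^{h\,\bar\xi_i\cdot\xi_j}\chi(\xi_j-\xi_i)$ is positive semidefinite. In Case A this holds because $\chi$ is the characteristic function of a probability distribution. In Case B it holds because (16) gives
$$K_{ij}=\operatorname{Tr}\left[\rho\,G(\sqrt\eta\,\xi_i)^\dagger G(\sqrt\eta\,\xi_j)\right].$$
The matrices $(\xi_i\cdot\bar\xi_j)$ and $(\bar\xi_i\cdot\xi_j)$ are Gram matrices. By the Schur product theorem, every Taylor coefficient of $F$ in the variables $z$ and $w-h$ is therefore nonnegative. It follows that
$$|F(z,w)|\le F(\nu,1+\nu)\qquad\text{for }z\in C_1,\ w\in C_2,\tag{21}$$
where $C_1$ is the circle $|z|=\nu$ and $C_2$ is the circle $|z-h|=1+\nu-h$.

*Step 3: the maximum modulus principle.* Consider the Möbius involution
$$\phi(z)=c+\frac{R^2}{z-c}.$$
The definitions of $c$ and $R$ give
$$\phi(\nu)=1+\nu,\qquad\phi(-\nu)=2h-1-\nu,\qquad\phi(t)=t .$$
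The map has real coefficients, and its pole lies strictly inside $C_1$. The image of $C_1$ is thus the circle symmetric about the real axis that passes through $1+\nu$ and $2h-1-\nu$. This circle is $C_2$, so $\phi$ exchanges $C_1$ and $C_2$.

Let $\Omega$ be the bounded open set of points outside $C_1$ and inside $C_2$. Since $\nu-c<R<1+\nu-c$, we have $\nu<t<1+\nu$. Since $h<d$, we also have $2h-1-\nu<\nu$. Thus $t\in\Omega$.

The function $F(z,\phi(z))$ is holomorphic in a neighbourhood of $\overline\Omega$. On $C_1$ its modulus is at most $F(\nu,1+\nu)$ by (21). On $C_2$ it equals $F(\phi(z),z)$ by (20), so the same bound holds there. The boundary of $\Omega$ lies in $C_1\cup C_2$, and the maximum modulus principle gives $F(t,t)\le F(\nu,1+\nu)$. ∎

Now take any protocol with error at most $\varepsilon$, and let $0\le T\le1$ be the measurement operator for the answer "equal". For inputs $(x,y)$, let $\sigma$ be the received state, and let $e$ equal $1$ if $x=y$ and $0$ otherwise. Since $T^2\le T$ and $(1-T)^2\le1-T$,
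$$\operatorname{Tr}[\sigma(T-e)^2]\le\varepsilon .$$

Finite linear combinations of displacement operators form a $*$-algebra that acts irreducibly. By the bicommutant theorem and Kaplansky's density theorem [20], $T$ is a strong limit of Hermitian elements $H$ of this algebra with $\|H\|\le1$. Along this limit $\operatorname{Tr}[\sigma(H-T)^2]\to0$ for every state $\sigma$. There are only finitely many input pairs, so a single $H$ satisfies $\operatorname{Tr}[\sigma(H-e)^2]\le5\varepsilon/4$ for all of them.

Lemma 1 now gives $\mathbb E[f(Z)-e]^2\le5\varepsilon/4$. By Markov's inequality, the rule "answer equal if $f(Z)>1/2$" errs with probability at most $5\varepsilon$. The two senders' states form a product, so $Z=(Z_A,Z_B)$, where $Z_A$ depends only on $x$, $Z_B$ depends only on $y$, and the two are independent. We have proved the following.

**Lemma 2.** *In Cases A and B, any protocol with error $\varepsilon$ yields a classical private-coin protocol with messages $Z_A,Z_B$ and error at most $5\varepsilon$.*

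## VI. Lower bounds

The messages in Lemma 2 carry little information. Let $P_x$ be the law of $Z_A$, and let $P_*$ be the centred Gaussian law with variance $t$ per mode. We claim that the relative entropy satisfies
$$D(P_x\|P_*)\le\eta N/t ,\tag{22}$$
and likewise for Bob.

In Case A, a fixed amplitude $\alpha$ gives the relative entropy $\eta|\alpha|^2/t$, and (22) follows by convexity.

In Case B, equation (19) shows that $Z_A/\sqrt t$ is the heterodyne outcome of Alice's state after pure loss of transmissivity $\eta/t\le1$. That state has $N'\le\eta N/t$ photons in, say, $M_A$ modes. Let $Q$ be the density of its heterodyne outcome. Then
$$D(P_x\|P_*)=\int Q\log Q+M_A\log\pi+M_A+N' .$$
The Wehrl–Lieb inequality [21], [22] states that $-\int Q\log Q\ge M_A(1+\log\pi)$ for every state. This proves (22).

Classical equality protocols are known to require $\Omega(\sqrt n)$ bits of information [23], [24]. We need a version for continuous messages that keeps track of $\varepsilon$. It is proved in Appendix B.

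**Lemma 3.** *Let $n\ge21$ and $\varepsilon\le10^{-3}$. Suppose that a classical private-coin protocol decides equality with error at most $5\varepsilon$. Suppose also that, for each sender, the law of the message is within relative entropy $I$ of an input-independent law. Then $I\ge\frac18\sqrt{n\min\{\ell,n/3\}}$.*

Combining Lemmas 2 and 3 with (18) and (22) gives the converse.

**Theorem 2.** *Let $n\ge21$ and $\varepsilon\le10^{-3}$. For any number of modes and any receiver, every protocol with classical light satisfies*
$$\eta N\ge\tfrac18\sqrt{\nu(1+\nu)\,n\min\{\ell,n/3\}} .\tag{23}$$
*If $\nu\ge\nu_+$, every protocol with arbitrary light satisfies (23) with $1/16$ in place of $1/8$.*

Any larger fixed error below $1/2$ can be reduced to $10^{-3}$ by a constant number of repetitions. The $\Omega(\sqrt n)$ scaling therefore holds in that range too.

Appendix C adds a fidelity bound and a matching coherent-state protocol. Together with (23), they determine the cost of classical light.

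**Theorem 3.** *For $n\ge21$ and $\varepsilon\le10^{-3}$, the least photon number $N_{\rm cl}$ achievable with classical light satisfies*
$$\eta N_{\rm cl}=\Theta\left((1+2\nu)\,\ell+\sqrt{n\ell\,\nu(1+\nu)}\right),\tag{24}$$
*with implied constants independent of $n,\varepsilon,\eta$ and $\nu$.*

## VII. Comparison

For fixed $\eta,\nu,\varepsilon$, the least photon number scales as follows.

| Noise level | Classical light | Arbitrary light |
|---|---|---|
| $0<\nu<\nu_-$ | $\Theta(\sqrt n)$ | $O(n^\gamma\log n)$ with $\gamma<1/2$ |
| $\nu\ge\nu_+$ | $\Theta(\sqrt n)$ | $\Theta(\sqrt n)$ |

By (2), $\nu_\pm=\eta^2[1+O(\eta)]$, so the two thresholds agree to leading order at high loss. For $\eta=0.1$ they are $0.0099$ and $0.0108$. For $\eta=1$ they are $0.618$ and $0.707$.

The transition coincides with neither of two familiar boundaries. The channel has zero quantum capacity for $\eta\le1/2$ [25], yet Theorem 1 gives a polynomial advantage at every $\eta>0$ if the noise is weak enough. The channel breaks entanglement only for $\nu\ge\eta$ [26], yet Theorem 2 excludes a scaling advantage already at $\nu_+<\eta$.

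Theorem 3 shows that both regimes identified in [9], the nearly noiseless one and the square-root one, are optimal for classical light up to constants. Protocols that detect the two signals separately also need $\Omega(\sqrt n)$ photons at fixed $\eta$ and $\nu$, even with nonclassical transmitters [10]. Below $\nu_-$, the protocol of Theorem 1 outperforms both classes by a factor $\Omega(n^{1/2-\gamma}/\log n)$. The same factor applies to the signal duration.

As an illustration, take the values $\nu=10^{-7}$ and $\varepsilon=10^{-5}$ used in [9], and let $\eta=0.1$. Formula (13) gives $\gamma\approx0.143$ for the collective receiver and $\gamma\approx0.149$ for the counting receiver.

A gain appears already with photon pairs. For $n=10^{12}$, use the counting receiver with $k=2$, $\delta=0.4$, $L=1.8\times10^{13}$ and $p=4.1\times10^{-10}$. The exact second moment (26) is $v\approx8.24\times10^{-12}$, so the exponent in (10) is about $11.7$, which exceeds $\ell\approx11.5$. The referee receives about $1.5\times10^3$ signal photons per sender, compared with $6.8\times10^3$ according to (1). The price in this example is roughly fourteen times as many slots.

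## VIII. Conclusions

A fixed level of background noise does not remove the scaling advantage of quantum fingerprinting. It removes that advantage for classical light, for which we have found the optimal cost up to a constant. With the multiphoton pulses (4), the exponent of $n$ drops below $1/2$ at any loss, provided that the noise is below about $\eta^2$. Slightly above that level, no optical protocol beats the square root.

Two questions remain open. We have not determined the scaling in the window $\nu_-\le\nu<\nu_+$, and we have not shown that the exponent (13) is optimal below $\nu_-$.

The analysis assumes ideal state preparation and a stable phase reference, whose cost is not counted. A phase error common to the slots of a block is multiplied by $k$. The case $k=2$ is the natural candidate for an experiment, since (4) is then the leading part of a weak two-mode squeezed vacuum whose phase is set by the pump.

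## Appendix A

We derive (5) and (6) using (3). In the state (4),
$$\Big\langle\prod_ja_j\Big\rangle=\sqrt{p(1-p)}\,e^{i\theta}.$$
At the channel output this gives $\langle W\rangle=\eta^kp(1-p)e^{i(\theta^y-\theta^x)}$, which proves (5) for the collective receiver.

For the counting receiver, $\prod_jJ_j$ is the sum of $W$, $W^\dagger$ and mixed terms. Each mixed term contains a factor $\prod_{j\in\mathcal S}a_j^\dagger\prod_{j\notin\mathcal S}a_j$, where $\mathcal S$ is a nonempty proper subset of the slots. Such a factor has zero mean in (4), so (5) holds again.

For the second moments, note that $a_j^2$ and $b_j^2$ annihilate the transmitted states. By (3), all terms that contain these operators or their adjoints have zero mean.

For the collective receiver this leaves $\langle WW^\dagger\rangle+\langle W^\dagger W\rangle$, so
$$\mathbb EY^2=2\left[(1-p)\nu^k+p(\eta+\nu)^k\right]\left[(1-p)(1+\nu)^k+p(1+\eta+\nu)^k\right].\tag{25}$$
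Since $(1+\eta+\nu)/(1+\nu)\le(\eta+\nu)/\nu=u/\kappa$, this implies (6) with the constants (7).

For the counting receiver, the surviving part of $J_j^2$ is $a_j^\dagger a_j\,b_jb_j^\dagger+a_ja_j^\dagger\,b_j^\dagger b_j$. By (3), it is mapped to an operator that is diagonal in the transmitted photon numbers. When neither sender, exactly one sender, or both senders emit a photon in the slot, its values are respectively
$$g_0=2\nu(1+\nu),\qquad g_1=\nu(1+\eta+\nu)+(1+\nu)(\eta+\nu),\qquad g_2=2(\eta+\nu)(1+\eta+\nu).$$
Therefore
$$\mathbb EY^2=(1-p)^2g_0^k+2p(1-p)g_1^k+p^2g_2^k .\tag{26}$$
The inequality of arithmetic and geometric means, applied to the two summands of $g_1$, gives $g_0g_2\le g_1^2$. Thus (26) is at most $g_0^k[1+p(g_1/g_0)^k]^2$. With the constants (8) we have $g_0=\eta^2\kappa$ and $g_1=\eta^2u$, and (6) follows.

## Appendix B

We prove Lemma 3. The argument conditions on repeated samples of one message, in the spirit of [4] and of correlation rounding [27]. We write $\mathsf I$ for mutual information and may assume $I>0$.

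We will twice use a consequence of data processing. If an event has probability $P$ under one law and at most $P'\le1$ under another, their relative entropy is at least
$$P\log(1/P')-\log2 .\tag{27}$$

*Conditioning.* Let $X$ be uniform on $\{0,1\}^n$. Given $X$, let $U_1,U_2,\dots$ be independent copies of Alice's message on input $X$, and let $V$ be an independent copy of Bob's message on the same input. By hypothesis, $\mathsf I(X;U_i)\le I$ and $\mathsf I(X;V)\le I$. Put
$$q=\left\lfloor\frac{n\log2}{8I}\right\rfloor+1 .$$
We have $\mathsf I(V;U_1,\dots,U_q)\le\mathsf I(V;X)\le I$. By the chain rule, there is an index $0\le j<q$ such that $\Lambda=(U_1,\dots,U_j)$ and $U=U_{j+1}$ satisfy
$$\mathsf I(U;V|\Lambda)\le\frac Iq\le\frac{12I^2}{n},\qquad\mathsf I(X;\Lambda)\le jI\le\frac{n\log2}{8}.$$

*Removing likely inputs.* Let $\Gamma=1$ if the posterior probability of $X$ given $\Lambda$ is at most $2^{-n/2}$, and let $\Gamma=0$ otherwise. For each value of $\Lambda$, at most $2^{n/2}$ inputs have a larger posterior probability. If $X$ and $\Lambda$ were independent, the event $\Gamma=0$ would thus have probability at most $2^{-n/2}$. Applying (27) to $\mathsf I(X;\Lambda)$ gives
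$$\Pr(\Gamma=0)\le\tfrac14+\tfrac2n\le\tfrac12 .$$
Conditioning on the bit $\Gamma$ increases mutual information by at most $\log2$, so
$$\mathsf I(U;V|\Lambda,\Gamma=1)\le\frac{24I^2}{n}+2\log2 .\tag{28}$$

*Using the referee.* The left side of (28) is the relative entropy between two laws of $(\Lambda,U,V)$. In both, $(\Lambda,X)$ is drawn conditionally on $\Gamma=1$, and $U$ is generated from $X$. In the first law, $V$ is generated from $X$ as well. In the second, $V$ is generated from $X'$, an independent copy of $X$ given $\Lambda$ and $\Gamma=1$.

Given $\Lambda$ and $\Gamma=1$, each input has probability at most $2^{-n/2}/\Pr(\Gamma=1|\Lambda)$. Averaging over $\Lambda$ yields
$$\Pr(X=X')\le\frac{2^{-n/2}}{\Pr(\Gamma=1)}\le2^{1-n/2}.$$

Let $b=\min\{\ell,n/3\}$, so that $b>6.9$. Under the first law the referee accepts with probability at least $1-5\varepsilon\ge0.995$. Under the second it accepts with probability at most $5\varepsilon+2^{1-n/2}\le7e^{-b}$. Equations (27) and (28) now give
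$$\frac{24I^2}{n}\ge0.995\,(b-\log7)-3\log2\ge0.4\,b .$$
Hence $I^2\ge nb/60$, which proves the lemma. ∎

## Appendix C

We complete the proof of Theorem 3.

*Lower bound.* The channel outputs for coherent amplitudes $\alpha$ and $\alpha'$ have root fidelity [28]
$$\exp\left[-\frac{\eta|\alpha-\alpha'|^2}{2(1+2\nu)}\right].$$
Take $x\ne x'$ and draw $\alpha,\alpha'$ independently from the corresponding mixtures. Then $\mathbb E|\alpha-\alpha'|^2\le4N$. By joint concavity of the root fidelity and Jensen's inequality, the received states for the input pairs $(x,x)$ and $(x',x)$ have root fidelity at least $\exp[-2\eta N/(1+2\nu)]$.

The referee distinguishes these states with both errors at most $\varepsilon$, so their root fidelity is at most $2\sqrt\varepsilon$. For $\varepsilon\le10^{-3}$ it follows that
$$\eta N\ge\tfrac14(1+2\nu)(\ell-\log4)\ge\tfrac16(1+2\nu)\,\ell .\tag{29}$$
If $\ell\le n/3$, then (23) and (29) give the lower bound in (24). If $\ell>n/3$, then $\sqrt{n\ell\nu(1+\nu)}\le(1+2\nu)\ell$, and (29) alone suffices.

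*Upper bound.* Send $L$ coherent pulses with the phases of Sec. III and $\delta=1/4$, each delivering $s=\eta N/L$ signal photons. Let $Y_l$ be the photocount difference in slot $l$. By (3), its mean is $2s\cos(\theta_l^x-\theta_l^y)$, and its second moment is at most
$$v=4s^2+2s(1+2\nu)+2\nu(1+\nu).$$
By (10) with $m=2s$, the error is at most $\varepsilon$ if $Ls^2\ge8\ell v$. Choose
$$L=\max\{3n,\lceil128\ell\rceil\},\qquad\eta N=Ls=64(1+2\nu)\ell+\sqrt{32L\ell\,\nu(1+\nu)} .$$
The three terms of $8\ell v$ are then at most $Ls^2/4$, $Ls^2/4$ and $Ls^2/2$, respectively. Since $\sqrt{\nu(1+\nu)}\le(1+2\nu)/2$, this value of $\eta N$ has the order stated in (24). ∎
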